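\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Chiantini, Farnik, Favacchio, Harbourne, Migliore, Szemberg and Szpond proved that
the pairs $(b,d)$ realized by nondegenerate, nontrivial geprofi sets in $\PP^4$ are
those with $b\geq 4$ and $d\geq 2$. This note gives a short, self-contained proof
based on B\'ezout's theorem and linear algebra. One configuration realizes all the
pairs: a plane complete intersection together with $d$ points on each of two skew lines.
\end{abstract}

\title[The numerical classification of geprofi sets]
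{An elementary proof of the numerical classification of geprofi sets in $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The ground field is $\mathbb C$. Curves and surfaces are reduced and of pure
dimension, but they may be reducible. We write $\spn{W}$ for the linear span of $W$,
and $\pi_P$ for the projection from a point $P$. A subset of $\PP^N$ is
\emph{nondegenerate} if it spans $\PP^N$.

A finite subset of $\PP^3$ is called geproci when its general projection to a plane
is a complete intersection; see \cite{POLITUS1} and the survey \cite{Fav}. The
following counterpart in $\PP^4$ was introduced in \cite{geprofi}.

\begin{definition}[Geprofi sets]
A set $Z$ of $bd$ points in $\PP^4$ is \emph{$(b,d)$-geprofi} if, for general
$P\in\PP^4$, there are a curve of degree $b$ and a surface of degree $d$ in $\PP^3$
whose common points are exactly the $bd$ points of $\pi_P(Z)$. It is \emph{trivial}
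if $Z=C\cap S$ for some curve $C$ of degree $b$ and some surface $S$ of degree $d$ in
$\PP^4$, and \emph{nontrivial} otherwise.
\end{definition}

Our purpose is to give a simpler proof of the main theorem of that paper,
\cite[Theorem A]{geprofi}.

\begin{thmA}[Theorem \ref{main}]
For positive integers $b$ and $d$ the following are equivalent.
\begin{itemize}
\item[(i)] Some nondegenerate $(b,d)$-geprofi set in $\PP^4$ is nontrivial.
\item[(ii)] $b\geq 4$ and $d\geq 2$.
\end{itemize}
\end{thmA}

Geprofi sets have since been studied in \cite{PS} and, in a variant form, in
\cite{FK}, but the only earlier proof of Theorem A that we know is the original one.
There, existence is assembled from four constructions: eight general points, points
on five concurrent lines, grids enlarged by collinear sets, and divisors on smooth
curves \cite[Theorem 4.4 and Corollary 6.7]{geprofi}. The last of these rests on the
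maximal rank theorem of Ballico and Ellia \cite{BE}. Nontriviality is deduced from
\cite[Proposition 2.13]{geprofi}, whose proof has five cases.

The present proof compares with that one as follows.

\begin{enumerate}
\item In Section \ref{sec:triv}, one tangent space argument replaces the five cases.

\item In Section \ref{sec:constr}, one construction replaces the four. The equation
of the surface is written down directly, so no maximal rank theorem and no cohomology
are needed.

\item In Section \ref{sec:class}, we prove that (i) implies (ii). This part follows
the plan of \cite{geprofi}. We give it in full, including the arguments needed for
points in special position.
\end{enumerate}

No result of \cite{geprofi} is assumed. Besides the basic properties of projections,
we use two textbook facts. The first is B\'ezout's theorem: an irreducible curve of
degree $c$ meets a hypersurface of degree $e$ not containing it in a scheme of length
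$ce$ \cite[Theorem I.7.7]{hartshorne}. The second is that an irreducible curve of
degree at most $3$ in $\PP^3$ is a plane curve or a twisted cubic
\cite[Proposition 18.9]{harris}. The further results of \cite{geprofi} on sets in
linear general position (its Theorems B and C) are not treated here.

\section{Trivial geprofi sets}\label{sec:triv}

In this section we find an obstruction to triviality. Both statements are essentially
contained in \cite[Proposition 2.13 and Theorem 2.15]{geprofi}; what changes is the
proof of the first. It is in the spirit of the classical relation between joins and
tangent spaces (see \cite{zak}).

\begin{proposition}\label{cone}
Let $C\subset\PP^4$ be an irreducible curve of degree $c$, and let $S\subset\PP^4$ be
an irreducible surface of degree $e$ not containing $C$. Then $C$ and $S$ have at
most $ce$ common points. If they have exactly $ce$, then $C\cup S$ lies in a
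hyperplane.
\end{proposition}

\begin{proof}
For $P\notin S$ let $K_P$ be the cone over $S$ with vertex $P$. It is an irreducible
hypersurface of degree at most $e$. Let $Q\in C\setminus S$. If $P\notin K_Q$, then
the line $\spn{P,Q}$ misses $S$, so $Q\notin K_P$. Thus for every $P\notin K_Q$ the
scheme $C\cap K_P$ has length at most $ce$. It contains $C\cap S$, which proves the
bound. It also follows that, in the case of equality,
\begin{equation}\label{reduced}
C\cap K_P \text{ is a reduced finite scheme for every } P\notin K_Q.
\end{equation}

Assume equality and fix $z\in C\cap S$. In the embedded Zariski tangent spaces choose
a line $\ell\subseteq T_zC$ and a plane $T\subseteq T_zS$, both through $z$. Let $H$
be a hyperplane containing $\ell\cup T$. We claim that $H=K_Q$. If not, there is a
point $P\in H$ outside $K_Q\cup T$. The cone $K_P$ contains $S$ and the line
$\spn{P,z}$, so
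\[
T_zK_P\supseteq\spn{T,P}=H\supset\ell .
\]
Hence $C\cap K_P$ has a nonzero tangent vector at $z$, contrary to \eqref{reduced}.
Therefore $H=K_Q\supset S\cup\{Q\}$. Since $H$ was chosen independently of
$Q\in C\setminus S$, it contains $C\cup S$.
\end{proof}

\begin{corollary}\label{planes}
A nondegenerate trivial $(b,d)$-geprofi set $Z$ is covered by $d$ planes, each
containing exactly $b$ points of $Z$.
\end{corollary}

\begin{proof}
Write $Z=C\cap S$ with $\deg C=b$ and $\deg S=d$, and let $C_i$ and $S_j$ be the
irreducible components. By Proposition \ref{cone},
\[
bd=|Z|\leq\sum_{i,j}|C_i\cap S_j|\leq\sum_{i,j}\deg C_i\deg S_j=bd .
\]
So the sets $C_i\cap S_j$ are pairwise disjoint and each attains the bound. Thus
every $S_j$ contains exactly $b\deg S_j$ points of $Z$, and every $C_i\cup S_j$ lies
in a hyperplane. If some $S_j$ were not a plane, it would lie in only one hyperplane.
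That hyperplane would contain every $C_i$, hence $Z$, which is impossible.
\end{proof}

\section{A uniform construction of nontrivial geprofi sets}\label{sec:constr}

In \cite[Example 2.8]{geprofi}, trivial geprofi sets are produced on the union of a
plane curve and a line. We show that a plane curve and \emph{two} lines carry
nontrivial ones.

Fix $b\geq 4$ and $d\geq 2$. Let
\begin{itemize}
\item $\Pi$ be a plane and $L_1,L_2$ be lines in $\PP^4$, the three being pairwise
disjoint;
\item $B\subset\Pi$ be an irreducible curve of degree $b-2$, and $D\subset\Pi$ be a
curve of degree $d$, such that $X=B\cap D$ consists of $(b-2)d$ distinct points;
\item $A_1\subset L_1$ and $A_2\subset L_2$ be sets of $d$ points each, such that no
hyperplane through $\Pi$ contains two points of $A=A_1\cup A_2$.
\end{itemize}
To obtain $A$, take $2d$ distinct hyperplanes through $\Pi$, and cut $L_1$ with half
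of them and $L_2$ with the other half. Since $B$ is irreducible of degree at least
$2$, a line contains at most $b-2$ points of $X$.

\begin{proposition}\label{exist}
The set $Z=X\cup A$ is a nondegenerate, nontrivial $(b,d)$-geprofi set.
\end{proposition}

\begin{proof}
The set $Z$ has $bd$ points. It is nondegenerate because $X$ spans $\Pi$ and $A_1$
spans $L_1$.

\smallskip
\emph{$Z$ is geprofi.} Take $P$ outside the hyperplane $\spn{L_1,L_2}$, outside the
hyperplanes $\spn{\Pi,a}$ for $a\in A$, and outside the two threefolds swept out by
the lines joining $D$ to $L_1$ or to $L_2$. Denote images under $\pi_P$ by a prime.
By the choice of $P$, the plane $\Pi$ maps isomorphically onto a plane
$\Pi'=\{h=0\}$, the lines $L_1',L_2'$ are skew, and $L_i'$ meets $\Pi'$ in a single
point $q_i$, which lies neither in $A_i'$ nor on $D'$. In particular $|Z'|=bd$.

Let $F$ be a form of degree $d$ on $\PP^3$ that cuts out $D'$ on $\Pi'$. Let $f_i$ be
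a form of degree $d$ on $L_i'$ with zero set $A_i'$. Neither $F$ nor $f_i$ vanishes
at $q_i$, so we can rescale $f_i$ to agree with $F$ there. Then
\[
f_i=F|_{L_i'}+h|_{L_i'}\,g_i
\]
for a form $g_i$ of degree $d-1$ on $L_i'$. Choose coordinates with
$L_1'=\{y_2=y_3=0\}$ and $L_2'=\{y_0=y_1=0\}$, and put
\[
G=F+h\cdot\bigl(g_1(y_0,y_1)+g_2(y_2,y_3)\bigr).
\]
Since $d-1\geq 1$, the form $g_2$ vanishes on $L_1'$ and $g_1$ vanishes on $L_2'$.
So $G$ restricts to $f_i$ on $L_i'$, and it agrees with $F$ on $\Pi'$. It is
squarefree because $f_1$ is. Thus $\{G=0\}$ is a surface of degree $d$, and it meets
the curve $B'\cup L_1'\cup L_2'$ of degree $b$ exactly in $Z'$.

\smallskip
\emph{$Z$ is nontrivial.} Otherwise, consider the $d$ planes given by Corollary
\ref{planes}. As $|X|>d$, one of them, say $\Lambda$, contains two points of $X$.

If $\Lambda\neq\Pi$, then $\Lambda\cap\Pi$ is a line and $\spn{\Lambda,\Pi}$ is a
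hyperplane. So $\Lambda$ contains at most $b-2$ points of $X$ and at most one point
of $A$, whereas it should contain $b$ points of $Z$.

If $\Lambda=\Pi$, then $(b-2)d=b$, that is, $(b-2)(d-1)=2$. This forces $b=4$ and
$d=2$. The second plane then contains $A$, hence the skew lines $L_1$ and $L_2$,
which is again impossible.
\end{proof}

\section{On $(b,d)$-geprofi sets with $b\leq 3$ or $d=1$}\label{sec:class}

It remains to show that the other pairs $(b,d)$ give only trivial nondegenerate sets.
We begin with twisted cubics. The next lemma and its method, a second projection
followed by Weddle's observation on six points of $\PP^3$, come from
\cite[Proposition 6.1 and Remark 5.2]{geprofi}. We select the points so that the
argument also applies when five of them lie in a hyperplane.

\begin{lemma}\label{cubic}
If $Z\subset\PP^4$ is finite and nondegenerate and $|Z|\geq 7$, then for general $P$
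no twisted cubic contains $\pi_P(Z)$.
\end{lemma}

\begin{proof}
A twisted cubic has no four coplanar points, so we may assume the same of $Z$. Take
five independent points of $Z$ as coordinate points, and pick two more points of $Z$.
Each of these two has at most one zero coordinate, so some coordinate hyperplane $H$
misses both. Thus $Z$ has points $z_0,\dots,z_3$ spanning $H$ and points
$z_4,z_5,z_6$ outside $H$.

Put $w_i=\pi_{z_0}(z_i)\in\PP^3$ for $1\leq i\leq 6$. Then $w_1,w_2,w_3$ span a plane
$\Lambda$, while $w_4,w_5,w_6$ lie off $\Lambda$ and span another plane. From a
general point $Q\in\Lambda$, the first three project to distinct points of a line,
and the last three to noncollinear points off that line. No conic contains these six
images. This is the nonvanishing of a $6\times 6$ determinant, so it remains true for
general $Q\in\PP^3$.

Hence, for general $P\in\PP^4$, the images of $z_1,\dots,z_6$ under projection from
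the line $\spn{z_0,P}$ lie on no conic. This projection is also $\pi_P$ followed by
projection from $\pi_P(z_0)$. A twisted cubic projects from any of its points onto a
conic, so none contains $\pi_P(Z)$.
\end{proof}

Next we treat reducible cubics.

\begin{lemma}\label{reducible}
Let $C\subset\PP^4$ be a nondegenerate reducible curve of degree $3$, and let
$d\geq 2$. Let $Z$ consist of $d\deg E$ points on each component $E$ of $C$, none of
them lying on two components. Then $Z=C\cap S$ for a union $S$ of $d$ planes.
\end{lemma}

\begin{proof}
It suffices to split $Z$ into $d$ triples, each of which is the intersection of $C$
with a plane. There are two cases.

\smallskip
\emph{$C$ is the union of a conic $E$, possibly reducible, and a line $L$.} By
nondegeneracy, $L$ misses the plane of $E$. Split $Z$ into triples with one point on
$L$ and two on $E$, taking one from each line of $E$ if $E$ is reducible. The plane
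spanned by a triple meets $\spn{E}$ in a chord of $E$, and this chord meets $E$ only
in the two chosen points. The plane does not contain $L$, since $L$ misses the chord.
So it meets $C$ exactly in the triple.

\smallskip
\emph{$C$ is the union of pairwise skew lines $L_1,L_2,L_3$.} Each $L_i$ meets the
hyperplane spanned by the other two lines in one point, which we call \emph{special}.
Split $Z$ into triples $\{a_1,a_2,a_3\}$ with $a_i\in L_i$, so that no triple has
exactly two special points. To do so, put the special points in one triple if all
three belong to $Z$, and otherwise put those in $Z$ in different triples.

For each triple we need a plane through it containing no $L_i$. If the triple is
collinear, a general plane through it will do. Otherwise it spans a plane $\Lambda$;
suppose that $\Lambda\supset L_1$, say. Then
$a_3\in\Lambda=\spn{L_1,a_2}\subset\spn{L_1,L_2}$, so $a_3$ is special, and likewise
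so is $a_2$. The line $\spn{a_2,a_3}\subset\Lambda$ meets $L_1$, necessarily in its
special point, and this point is not $a_1$ because the triple is not collinear. So
the triple has exactly two special points, a contradiction.
\end{proof}

We can now prove Theorem A.

\begin{theorem}\label{main}
The pairs $(b,d)$ for which $\PP^4$ contains a nondegenerate, nontrivial
$(b,d)$-geprofi set are exactly those with $b\geq 4$ and $d\geq 2$.
\end{theorem}

\begin{proof}
All these pairs occur, by Proposition \ref{exist}. Conversely, let $Z$ be a
nondegenerate $(b,d)$-geprofi set. Fix a general point $P$, and write
$\pi_P(Z)=C'\cap S'$ with $C'$ a curve of degree $b$ and $S'$ a surface of degree
$d$. Since $Z$ is nondegenerate, $\pi_P(Z)$ lies in no plane, so $d\geq 2$. We assume
that $b\leq 3$ and show that $Z$ is trivial.

Suppose first that $C'$ is a twisted cubic. Then no four points of $Z$ are coplanar,
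and Lemma \ref{cubic} gives $3d\leq 6$, so $d=2$. Joining the six points of $Z$ in
pairs gives three pairwise skew lines, and $Z$ is trivial by Lemma \ref{reducible}.

Otherwise every component $E'$ of $C'$ is a plane curve. By B\'ezout's theorem, $E'$
contains at most $d\deg E'$ points of $\pi_P(Z)$. As there are $bd$ points in all, it
contains exactly that many, and none of them lies on two components. Let $W\subset Z$
be the set of points mapping to $E'$. Since $d\geq 2$, the set $\pi_P(W)$ spans
$\spn{E'}$.

The span $\spn{W}$ is a proper subspace of $\PP^4$, because $\pi_P(W)$ lies in a
plane. The general point $P$ avoids the finitely many proper subspaces spanned by
subsets of $Z$. So $\pi_P$ maps $\spn{W}$ isomorphically onto $\spn{E'}$, and $E'$
lifts to a plane curve $E\supset W$ of the same degree.

The union $C$ of these lifts has degree $b\leq 3$ and contains $Z$, so it is
nondegenerate. Thus it is neither a plane curve nor a pair of lines, and it must be a
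reducible curve of degree $3$. Each component $E$ contains exactly $d\deg E$ points
of $Z$, and no point of $Z$ lies on two components, since this holds after
projection. By Lemma \ref{reducible}, $Z$ is trivial.
\end{proof}

\end{document}
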